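\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sg}{\operatorname{Sg}}

\begin{document}
\title{The number of minimal functions in a minimal clone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The possible numbers of nontrivial functions of least arity are determined for every type of minimal clone. A minimal clone with exactly $n$ majority functions $(1\leq n\leq\aleph_0)$ exists if and only if $n\notin\{2,4,5,6\}$. There are also minimal clones with infinitely many binary functions.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{clone} on a set $A$ we mean a composition-closed family of finitary functions on $A$ which includes the projections. The base set may be finite or infinite. We write $[f]$ for the least clone containing $f$. The projections are called \emph{trivial}, and a clone is \emph{minimal} if it has nontrivial members and is generated by each of them. The nontrivial members of least arity in a minimal clone are its \emph{minimal functions}.

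Rosenberg \cite{R} showed that a minimal function $f$ has one of the following five types (for infinite sets see \cite[Theorem 32]{GP}).
\begin{enumerate}
\item[1)] $f$ is a unary retraction or a permutation of prime order $p$.
\item[2)] $f$ is an idempotent binary function.
\item[3)] $f$ is a \emph{majority function}: it is ternary, and if two of its arguments are equal, then it returns their common value.
\item[4)] $f$ is a \emph{semiprojection} of arity $k\geq3$: it agrees with one fixed projection on all tuples having a repeated entry.
\item[5)] $f$ is $x+y+z$ in an abelian group of exponent $2$.
\end{enumerate}
The clones of types 1) and 5) are completely known; the number of their minimal functions is $1$ or $p-1$. For the other three types no description is available, and it has been open how many minimal functions there can be, and even whether their number must be finite.

For type 3), Cs\'ak\'any \cite{Cs1} found three minimal clones on $\{1,2,3\}$ up to isomorphism. They are generated by the majority functions $m_1,m_2,m_3$, where on three distinct arguments $m_1$ returns $1$, $m_2$ returns the first argument, and $m_3$ returns the argument which cyclically follows $1$. These clones contain $1$, $3$ and $8$ majority functions. The conservative clones \cite{Cs2} add only the number $24$, and Waldhauser's classification on four elements \cite{W1} adds none. Waldhauser \cite{W2} excluded the numbers $2$ and $4$. Behrisch and Waldhauser \cite{BW} realized $26$ and $78$. They asked whether infinitely many numbers occur, and whether a minimal clone can contain infinitely many majority functions. See \cite{Sz} for a recent survey.

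For type 2), L\'evai and P\'alfy \cite{LP} described the minimal clones with $3$, $4$ or $6$ binary functions (projections included), and gave examples with $2k+2$ and $3k+2$ of them. The existence of a minimal clone with infinitely many binary functions is Problem~M of Goldstern and Pinsker \cite{GP}.

We answer these questions by finding all the numbers that occur. (A minimal clone is countable, so only $n\leq\aleph_0$ has to be considered.)

\begin{theorem}\label{main}
Let $1\leq n\leq\aleph_0$. A minimal clone with exactly $n$ minimal functions exists
\begin{enumerate}
\item[(a)] in the majority type if and only if $n\notin\{2,4,5,6\}$;
\item[(b)] in the binary type for every $n$;
\item[(c)] in the type of $k$-ary semiprojections $(k\geq3)$ if and only if $n$ is infinite or divisible by $k$.
\end{enumerate}
For finite $n$ the base set can be chosen finite.
\end{theorem}

The exceptions in (a) are derived from a structure theorem which applies to every minimal majority clone on a finite set. It says that Cs\'ak\'any's three-element algebras are the only obstacles to symmetry. We call a function \emph{symmetric} if it is invariant under all permutations of its variables.

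\begin{theorem}\label{structure}
Let $C$ be a minimal clone of majority type with finitely many majority functions. Then $C$ contains a symmetric majority function if and only if neither $[m_2]$ nor $[m_3]$ is a homomorphic image of $C$.
\end{theorem}

The proof of Theorem \ref{structure} develops two earlier observations: a copy of $m_2$ is obtained by iteration in \cite[Section 2]{W1}, and a copy of $m_3$ in \cite[Section 3]{W2} under the assumption that all majority functions are cyclically symmetric. Our binary examples have the shape of Brady's spirals \cite{B}: two generators lie outside a set which is strongly connected by semilattice edges. The other examples carry this idea over to higher arities.

\section{Triples in majority clones}

Let $C$ be a clone on $A$ generated by a majority function, let $\M$ be the set of all majority functions in $C$, and put $n=|\M|$. By \cite{Cs2} (see also \cite[Theorem 2.1]{W2}), the set of ternary functions of $C$ is
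\[
F=\{x_1,x_2,x_3\}\cup\M,
\]
where $x_1,x_2,x_3$ are the projections, and $C$ is minimal if and only if each member of $\M$ generates it. The majority rule shows that for $g\in\M$ and $t_1,t_2,t_3\in F$
\begin{equation}\label{comp}
g(t_1,t_2,t_3)\in\M\quad\text{unless two of the $t_i$ are the same projection.}
\end{equation}

A \emph{$C$-algebra} is a member of the variety generated by $\langle A,C\rangle$. The clones of the $C$-algebras are the homomorphic images of $C$. If $C$ is minimal, then so is the clone of every $C$-algebra with more than one element, and
\begin{equation}\label{closed}
\text{a subset of a $C$-algebra preserved by one $g\in\M$ is a subalgebra.}
\end{equation}

The set $F$ is the $C$-algebra freely generated by $x_1,x_2,x_3$. Every triple $T$ in a $C$-algebra gives a homomorphism $e_T\colon t\mapsto t(T)$ from $F$ onto the subalgebra $\Sg(T)$ generated by $T$. The group $S_3$ acts on $F$ by the automorphisms with $\sigma x_i=x_{\sigma(i)}$, that is, by permuting variables. The transposition fixing $i$ is denoted by $\tau_i$. A function fixed by the $3$-cycles is called \emph{cyclic}.

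We put
\[
\M(T)=\{g(T):g\in\M\}.
\]
This set does not depend on the order of the entries of $T$, and $\Sg(T)$ consists of $\M(T)$ and these entries. Two consequences of \eqref{comp} will be used without reference. First, $\M(T)$ together with any set of entries of $T$ is a subalgebra. Second, $\M(T')\subseteq\M(T)$ for every triple $T'$ of distinct elements of $\Sg(T)$.

If $\M(T)=\{d\}$, then we say that $T$ is \emph{rigid} with \emph{value} $d$, and write $T\to d$. Triples with a repeated entry are rigid, and homomorphisms preserve the relation $\to$.

\begin{lemma}\label{rigid}
Let $a,b,c,d$ be elements of a $C$-algebra, where $a,b,c$ are distinct.
\begin{enumerate}
\item[(i)] If $(a,b,c)\to d$, then every triple of distinct elements of $\{a,b,c,d\}$ is rigid with value $d$.
\item[(ii)] If some $g\in\M$ with $[g]=C$ takes the value $d$ on all these triples, then $(a,b,c)\to d$.
\end{enumerate}
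\end{lemma}

\begin{proof}
Part (i) is a case of the second consequence above. For (ii), let $G$ consist of the projections and of those $t\in\M$ for which $t(a,b,c)=d$. Take $t_1,t_2,t_3\in G$, no two of them the same projection. Their values at $(a,b,c)$ are either distinct elements of $\{a,b,c,d\}$, or two of them equal $d$. In both cases $g(t_1,t_2,t_3)\in G$. So $g$ preserves $G$, and $G=F$.
\end{proof}

The next lemma is the interpolation argument of Baker and Pixley \cite{BP}.

\begin{lemma}\label{interpolation}
Let finitely many conditions of the form $g(T)=v$ be given. If any two of them are satisfied by a common $g\in\M$, then so are all of them.
\end{lemma}

\begin{proof}
We use induction on the number of conditions, assuming that there are at least three. For $i=1,2,3$ let $g_i\in\M$ satisfy all of them except possibly the $i$th. Then $g(g_1,g_2,g_3)$ satisfies all of them, for any $g\in\M$.
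\end{proof}

From here to the end of Section 3 we assume that $C$ is minimal and $n$ is finite.

We need the classifications on small sets in the following form. By \cite{Cs1}, a minimal majority clone on three elements is isomorphic to $[m_1]$, $[m_2]$ or $[m_3]$, and $\M(1,2,3)$ is then $\{1\}$, $\{1,2,3\}$ or $\{2,3\}$, respectively. By \cite[Theorem 1.1]{W1}, a minimal majority clone on four elements which does not preserve all subsets is isomorphic to one of three clones $[M_1],[M_2],[M_3]$ on $\{1,2,3,4\}$. In each of them $\{1,2,3\}$ is the only subset that is not preserved, and $\M(1,2,3)$ is $\{4\}$, $\{2,3,4\}$ or $\{3,4\}$, respectively. Both $[m_3]$ and $[M_3]$ contain eight majority functions. Applying these facts to the clone of $\Sg(T)$, we get the following.

\begin{lemma}\label{small}
If $|\Sg(T)|\leq4$ and $|\M(T)|=2$ for a triple $T$ in a $C$-algebra, then $n\geq8$.
\end{lemma}

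We now turn to Theorem \ref{structure}.

\begin{lemma}\label{findm3}
If no member of $\M$ is fixed by $\tau_3$, then $[m_3]$ is a homomorphic image of $C$.
\end{lemma}

\begin{proof}
We work in $F$, and write $\tau=\tau_3$ and $z=x_3$. Choose $a\in\M$ so that $\Sg(z,a,\tau a)$ is as small as possible. Put $b=\tau a$ and $B=\M(z,a,b)$. Then $a\neq b$, and $B$ is a $\tau$-invariant subset of $\M$. For $v\in B$ we have
\[
\Sg(z,v,\tau v)\subseteq\{z\}\cup B\subseteq\Sg(z,a,b),
\]
and both inclusions are equalities by the choice of $a$. In particular $a,b\in B$. Since $v$ is as good a choice as $a$, we also have $\Sg(z,v,\tau v)=\{z\}\cup\M(z,v,\tau v)$. Hence
\begin{equation}\label{everyv}
\M(z,v,\tau v)=B\quad\text{for every }v\in B.
\end{equation}

For each of the six orderings $T$ of $z,a,b$, let $v_T$ be the entry which cyclically follows $z$. We show that any two of the conditions $g(T)=v_T$ have a common solution in $\M$. Each single condition has one, because $v_T\in B$.

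If $z$ has the same position in $T$ and $T'$, then $T'=T$ or $T'=\tau T$. As $v_{\tau T}=\tau v_T$, a solution for $T$ is a solution for $T'$. So let $z$ be in position $i$ in $T$ and in position $j\neq i$ in $T'$, and let $l$ be the third position. Choose $g\in\M$ with $g(T)=v_T$.

Suppose first that $v_T$ and $v_{T'}$ are the $l$th entries of $T$ and $T'$. Take $g'\in\M$ with $g'(T')=v_{T'}$. Then $g(x_l,g,g')$ solves both conditions.

Otherwise we may assume, by symmetry, that $v_T$ is the $j$th entry of $T$. Put $v=g(T')\in B$. Choose $g'\in\M$ with $g'(T')=\tau v$, and use \eqref{everyv} to choose $g''\in\M$ with $g''(z,v,\tau v)=v_{T'}$. Then $g''(x_j,g,g')$ solves both conditions: its first two arguments equal $v_T$ at $T$, and its arguments are $z,v,\tau v$ at $T'$.

By Lemma \ref{interpolation}, some member of $\M$ preserves $\{z,a,b\}$ and acts on it as $m_3$. This member generates $C$, so $\{z,a,b\}$ is a subalgebra with clone isomorphic to $[m_3]$.
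\end{proof}

\begin{lemma}\label{findm2}
If some member of $\M$ is fixed by $\tau_3$, then $\M$ contains a symmetric function or $[m_2]$ is a homomorphic image of $C$.
\end{lemma}

\begin{proof}
Call $(u_1,u_2,u_3)\in\M^3$ \emph{equivariant} if $\sigma u_i=u_{\sigma(i)}$ for all $\sigma\in S_3$ and all $i$. The given function and its conjugates form an equivariant triple $(h_1,h_2,h_3)$. Choose an equivariant triple $U=(u_1,u_2,u_3)$ with $\Sg(U)$ as small as possible.

The triple $V=(h_1(U),h_2(U),h_3(U))$ is equivariant as well, and $\Sg(V)\subseteq\M(U)\subseteq\Sg(U)$. Hence $\M(U)=\Sg(U)$, and $g(u_1,u_2,u_3)=u_1$ for some $g\in\M$. Applying $\sigma$, we get
\[
g(u_{\sigma(1)},u_{\sigma(2)},u_{\sigma(3)})=u_{\sigma(1)}\quad\text{for all }\sigma\in S_3.
\]
If the $u_i$ are distinct, then they form a subalgebra on which $g$ acts as $m_2$. If two of them coincide, then all three do, and $u_1$ is symmetric.
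\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
One direction follows from Lemmas \ref{findm3} and \ref{findm2}. For the other, note that a symmetric term function of a three-element algebra sends $(1,2,3)$ to a point fixed by all automorphisms. For $m_2$ there is no such point. For $m_3$ the only such point is $1$, which is not in $\M(1,2,3)$.
\end{proof}

\section{The case of at most six majority functions}

Here we prove that $n\leq6$ forces $n=1$ or $n=3$, which is the necessity in Theorem \ref{main}(a). If $n\leq6$, then $[m_3]$ is not a homomorphic image of $C$. Thus Theorem \ref{structure} leaves two possibilities. The first part of the section deals with clones containing a symmetric majority function, and the second with clones that map onto $[m_2]$.

\subsection*{3.1}

\begin{theorem}\label{symmetric}
If $\M$ contains a symmetric function and $n\leq6$, then $n=1$.
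\end{theorem}

Suppose that $2\leq n\leq6$, and let $s\in\M$ be symmetric. The triple $(x_1,x_2,x_3)$ is not rigid. So we can choose a nonrigid triple $T=(a,b,c)$ in a finite $C$-algebra such that $B=\Sg(T)$ is as small as possible. The clone of $B$ is minimal, contains a symmetric majority function, and has between two and six majority functions. We may therefore assume that $C$ is the clone of $B$. Every triple lying in a proper subalgebra of $B$ is rigid.

As $S_3$ fixes $s$, it has no orbit of size six and at most one orbit of size three in $\M$. Thus all members of $\M$ are cyclic, with the possible exception of three functions $h_1,h_2,h_3$ satisfying $\sigma h_i=h_{\sigma(i)}$. In particular,
\begin{equation}\label{onlyh}
\text{a member of $\M$ fixed by $\tau_1$ is symmetric or equal to $h_1$.}
\end{equation}

\begin{claim}\label{noentry}
No entry of $T$ belongs to $\M(T)$.
\end{claim}

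\begin{proof}
Suppose that $a\in\M(T)$, and let
\[
X=\{g\in\M:g(a,b,c)=g(a,c,b)=a\}.
\]
If $g\in\M$ and $g(a,b,c)=a$, then $s(x_1,g,\tau_1g)$ belongs to $X$ and is fixed by $\tau_1$. By Lemma \ref{rigid}(ii), no member of $\M$ takes the value $a$ on all six orderings of $T$. Hence $X$ contains no cyclic function, and $h_1\in X$ by \eqref{onlyh}. The set $X$ is invariant under $\tau_1$. If it contained $h_2$ or $h_3$, it would contain both, and $h_1$ would take the value $a$ on all six orderings. So $X=\{h_1\}$.

Write $h=h_1$. The functions $g(x_1,h,x_2)$ and $g(x_1,h,x_3)$ for $g\in\M$, and also $h(h,x_2,x_3)$, belong to $X$. Therefore
\begin{equation}\label{hid}
(x_1,h,x_2)\to h,\qquad(x_1,h,x_3)\to h,\qquad h(h,x_2,x_3)=h.
\end{equation}

The proof of $h(a,b,c)=h(a,c,b)=a$ applies to every entry of $T$ which lies in $\M(T)$. If all three did, then $h$ would preserve $\{a,b,c\}$. By \eqref{closed}, $s(T)$ would be an entry of $T$, and $T$ would be rigid by Lemma \ref{rigid}(ii). So we may assume that $c\notin\M(T)$.

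Put $d=h(c,a,b)$. Evaluating \eqref{hid} at $(c,a,b)$ gives
\[
(c,d,a)\to d,\qquad(c,d,b)\to d,\qquad h(d,a,b)=d.
\]
The triple $(d,a,b)$ lies in the proper subalgebra $B\setminus\{c\}$. So it is rigid, and $(d,a,b)\to d$.

The function $t=s(h,x_2,x_3)$ is fixed by $\tau_1$, and $t(a,b,c)=s(a,b,c)\neq a$. Thus $t\neq h$, and $t$ is symmetric by \eqref{onlyh}. Consequently
\[
s(a,b,c)=t(a,b,c)=t(c,a,b)=s(d,a,b)=d.
\]
We have shown that $s$ takes the value $d$ on every triple of distinct elements of $\{a,b,c,d\}$. By Lemma \ref{rigid}(ii), $T$ is rigid, a contradiction.
\end{proof}

\begin{claim}\label{allrigid}
Every triple in $F$ with an entry from $\M$ is rigid.
\end{claim}

\begin{proof}
By Claim \ref{noentry}, removing any one of $a,b,c$ from $B$ leaves a subalgebra. So the orderings of $T$ are the only nonrigid triples in $B$.

Let $t_1\in\M$ and $t_2,t_3\in F$, and let $U\in B^3$. If $U$ has distinct entries, then $t_1(U)\in\M(T)$, so $t_1(U)$ is not an entry of $T$. If $U$ has a repeated entry, then the $t_i(U)$ take at most two values. In either case $(t_1(U),t_2(U),t_3(U))$ is rigid. Hence the function $g(t_1,t_2,t_3)$ on $B$ does not depend on $g\in\M$.
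\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric}]
Let $s'\in\M$ be any symmetric function, and let $u\in\M$ be the value of $(s',x_2,x_3)$. Then $u$ is fixed by $\tau_1$, and $(u,x_2,x_3)\to u$ by Lemma \ref{rigid}(i). Suppose that $u$ is symmetric. Then $(u,x_i,x_j)\to u$ for all $i\neq j$, and the function $u$ sends each ordering of $x_1,x_2,x_3$ to $u$. Lemma \ref{rigid}(ii) gives $(x_1,x_2,x_3)\to u$, contrary to $n\geq2$.

So $u=h_1$. Permuting the variables, we get $(s',x_1,x_3)\to h_2$, and then by Lemma \ref{rigid}(i)
\begin{equation}\label{moved}
(s',x_1,h_2)\to h_2\quad\text{for every symmetric }s'\in\M.
\end{equation}

Now let $v\in\M$ be the value of $(x_1,h_2,h_3)$. It is fixed by $\tau_1$, and Lemma \ref{rigid}(i) gives $(v,x_1,h_2)\to v$ and $(v,h_2,h_3)\to v$. By \eqref{moved}, $v$ is not symmetric, so $v=h_1$. Thus $(h_1,h_2,h_3)\to h_1$. Applying $\tau_3$, we find that the same triple has the value $h_2$, which is absurd.
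\end{proof}

\subsection*{3.2}

\begin{theorem}\label{dual}
If $[m_2]$ is a homomorphic image of $C$, then $n$ is divisible by $3$ and $n\neq6$.
\end{theorem}

We regard $\{1,2,3\}$ as a $C$-algebra with clone $[m_2]$, and put
\[
F_i=\{t\in F:t(1,2,3)=i\}.
\]
These sets are the blocks of a congruence of $F$, and they are subalgebras. Every permutation of $\{1,2,3\}$ is an automorphism of $m_2$, so $\sigma F_i=F_{\sigma(i)}$. Hence each block contains $n/3$ members of $\M$.

Suppose that $n=6$, and let $F_1=\{x_1,p_1,q_1\}$. Since $\M(x_1,p_1,q_1)\subseteq\{p_1,q_1\}$, this triple is rigid by Lemma \ref{small}. We choose the notation so that its value is $p_1$. The automorphism $\tau_1$ preserves $F_1$ and fixes $x_1$, so it fixes $p_1$ and $q_1$. Therefore we can write $F_i=\{x_i,p_i,q_i\}$ with $\sigma p_i=p_{\sigma(i)}$, $\sigma q_i=q_{\sigma(i)}$ and
\begin{equation}\label{median}
(x_i,p_i,q_i)\to p_i.
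\end{equation}

Let $w\in F\setminus F_i$. The values of majority functions at $(x_i,p_i,w)$ and at $(x_i,q_i,w)$ lie in $\{p_i,q_i\}$, so these triples are also rigid by Lemma \ref{small}. If the first had the value $q_i$, then Lemma \ref{rigid}(i) would contradict \eqref{median}. If the second has the value $p_i$, then $(p_i,q_i,w)\to p_i$ by the same lemma. Thus
\begin{gather}
(x_i,p_i,w)\to p_i,\label{pstable}\\
(p_i,q_i,w)\to q_i\quad\text{implies}\quad(x_i,q_i,w)\to q_i.\label{qstable}
\end{gather}

A \emph{transversal} is a triple $T\in F_1\times F_2\times F_3$. The corresponding endomorphism $e=e_T$ of $F$ preserves each $F_i$ and each $\{p_i,q_i\}$. Applying it to \eqref{median}, we see that
\begin{equation}\label{mono}
e(x_i)\neq q_i\text{ and }e(p_i)=q_i\quad\text{imply}\quad e(q_i)=q_i.
\end{equation}
We shall use the endomorphisms
\[
\alpha=e_{(p_1,x_2,x_3)},\qquad\beta=e_{(x_1,p_2,x_3)}=\tau_3\alpha\tau_3,\qquad\gamma=e_{(q_1,x_2,x_3)},
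\]
composed from right to left. Both $\alpha$ and $\gamma$ commute with $\tau_1$.

\begin{claim}\label{forbidden}
Each of the following is impossible.
\begin{enumerate}
\item[(i)] $\alpha$ fixes $p_1$ and $p_2$.
\item[(ii)] $\gamma$ fixes $q_1$ and $q_2$, and for some $i\neq j$ we have $(x_i,q_i,w)\to q_i$ for both $w\in\{x_j,q_j\}$.
\end{enumerate}
\end{claim}

\begin{proof}
Assume (ii), and let $Q=\{x_1,x_2,x_3,q_1,q_2,q_3\}$. By symmetry, the second condition holds for all $i\neq j$, and $\gamma$ and its conjugates under $S_3$ fix every $q_j$. If $T$ is a transversal contained in $Q$, then $e_T$ is a product of such conjugates. So $q_j(T)=e_T(q_j)=q_j$ for all $j$, which means that the function $q_1$ maps all orderings of $T$ into $Q$. Every other triple of distinct elements of $Q$ is an ordering of some $(x_i,q_i,w)$, and has the value $q_i$. Thus $q_1$ preserves $Q$. By \eqref{closed}, $Q$ is a proper subalgebra of $F$ containing the free generators, a contradiction.

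For (i) we argue in the same way with $p_j$ and $\alpha$ in place of $q_j$ and $\gamma$, using \eqref{pstable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
We distinguish two cases, and obtain the situation of Claim \ref{forbidden}(ii) in both.

\smallskip\noindent\textbf{Case 1.} $\alpha(p_2)=p_2$. Then $\alpha(p_1)=q_1$ by Claim \ref{forbidden}(i), and $\alpha(q_1)=q_1$ by \eqref{mono}. It follows that $\beta(p_1)=p_1$ and $\beta(p_2)=q_2$. The endomorphism $\alpha\beta=e_{(p_1,p_2,x_3)}$ commutes with $\tau_3$ and sends $p_1$ to $q_1$. So it sends $p_2$ to $q_2$, that is, $\alpha(q_2)=q_2$. Hence $\gamma=\alpha^2$ fixes $q_1$ and $q_2$.

For $w\in\{x_2,q_2\}$, applying $\alpha$ to $(x_1,p_1,w)\to p_1$ gives $(p_1,q_1,w)\to q_1$. So $(x_1,q_1,w)\to q_1$ by \eqref{qstable}.

\smallskip\noindent\textbf{Case 2.} $\alpha(p_2)=q_2$. By \eqref{mono} and symmetry, $\alpha$ maps both $p_j$ and $q_j$ to $q_j$ for $j=2,3$, and $\beta$ does the same for $j=1,3$. Applying $\alpha$ to $(x_2,p_2,x_3)\to p_2$ and $(x_2,p_2,p_3)\to p_2$, we get $(x_2,q_2,w)\to q_2$ for $w\in\{x_3,q_3\}$.

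It remains to show that $\gamma$ fixes $q_1$ and $q_2$. We have
\[
\beta\alpha=e_{(q_1,p_2,x_3)},\qquad\gamma\beta=e_{(q_1,\gamma(p_2),x_3)}.
\]
If $\gamma(p_2)=p_2$, then these maps coincide. So $\gamma(q_j)=\gamma\beta(q_j)=\beta\alpha(q_j)=q_j$ for $j=1,3$, and $\gamma(q_2)=q_2$ follows by applying $\tau_1$. If $\gamma(p_2)=q_2$, then $\gamma(q_2)=q_2$ by \eqref{mono}, and hence $\gamma\beta(q_2)=q_2$. Now $\gamma\beta=e_{(q_1,q_2,x_3)}$ commutes with $\tau_3$, so $\gamma(q_1)=\gamma\beta(q_1)=q_1$.
\end{proof}

\section{The examples}

The three parts of this section treat majority functions, binary functions and semiprojections. The plan is the same each time. All minimal functions of the clone agree, up to the order of variables, except on the orderings of one generating tuple. Their common values suffice to lead from any result at that tuple to any other.

\subsection*{4.1}

The numbers $1$ and $3$ are realized by $[m_1]$ and $[m_2]$. Let $1\leq r\leq\aleph_0$, and let $A$ consist of the elements
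\[
u_i,\ a_i,\ b_i\quad(i=1,2,3)\qquad\text{and}\qquad c_l\quad(l\in\mathbb{N},\ 1\leq l\leq r).
\]
Put $X=\{u_1,u_2,u_3\}$ and $N=A\setminus X$. The group $S_3$ acts on the subscripts of $u_i,a_i,b_i$ and fixes each $c_l$. We assign ranks to the elements in the order
\[
u<a<b<c_1<c_2<\cdots,
\]
where the three $u$'s have equal rank, and so do the $a$'s and the $b$'s. A symmetric majority function $f$ is defined by its values on the three-element sets. These are given below, with $\{i,j,k\}=\{1,2,3\}$.
\[
\begin{array}{|c|l|c|}
\hline
&Y&f(Y)\\ \hline
\mathrm{R1}&\{u_i,u_j,c_l\}&a_k\\
\mathrm{R2}&\{u_i,a_k,c_l\}&a_k\\
\mathrm{R3}&\{u_i,a_j,a_k\}&b_i\\
\mathrm{R4}&\{u_i,a_i,a_j\}&a_i\\
\mathrm{R5}&X,\ \{a_1,a_2,a_3\},\ \text{sets with at least two $b$'s and no $c$}&c_1\\
\mathrm{R6}&\{u_i,a_i,c_l\},\ l\text{ odd},\ l<r&c_{l+1}\\
\mathrm{R7}&\{u_i,b_i,c_l\},\ l\text{ even},\ l<r&c_{l+1}\\ \hline
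\mathrm{R8}&\text{any other set}&\text{its highest element}\\ \hline
\end{array}
\]
Rules R3--R5 cover all sets in which the highest rank is attained more than once, so $f$ is well defined. All values in the table lie in $N$, and $S_3$ acts by automorphisms of $f$.

\begin{claim}\label{exrigid}
With respect to $[f]$, every triple other than the orderings of $X$ is rigid.
\end{claim}

\begin{proof}
Let $Y\neq X$ be a three-element set, and let $d=f(Y)$. By Lemma \ref{rigid}(ii) there is nothing to prove if $d\in Y$. Otherwise we must check that $f$ takes the value $d$ on the sets obtained from $Y$ by replacing one element with $d$.

For R1 these are $\{u_i,a_k,c_l\}$ and $\{u_j,a_k,c_l\}$, which fall under R2, and $\{u_i,u_j,a_k\}$, which falls under R8. For the remaining rules the sets have the following forms, where omitted subscripts are arbitrary:
\[
\begin{array}{ll}
\mathrm{R3}:&\{u_i,a_j,b_i\},\ \{u_i,a_k,b_i\},\ \{a_j,a_k,b_i\};\\
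\mathrm{R5}:&\{a,a',c_1\},\ \{b,b',c_1\},\ \{a,b,c_1\},\ \{u,b,c_1\};\\
\mathrm{R6}:&\{u_i,a_i,c_{l+1}\},\ \{u_i,c_l,c_{l+1}\},\ \{a_i,c_l,c_{l+1}\}\quad(l\text{ odd});\\
\mathrm{R7}:&\{u_i,b_i,c_{l+1}\},\ \{u_i,c_l,c_{l+1}\},\ \{b_i,c_l,c_{l+1}\}\quad(l\text{ even}).
\end{array}
\]
Because of the parity conditions in R6 and R7, all of them fall under R8. In each of them $d$ is the highest element.
\end{proof}

\begin{theorem}\label{exmaj}
The clone $[f]$ is minimal and contains exactly $r+6$ majority functions.
\end{theorem}

\begin{proof}
Let $U=(u_1,u_2,u_3)$, and let $g\in[f]$ be a majority function. Since $f$ maps triples of distinct elements into $N$, induction on terms gives $g(U)\in N$. By Claim \ref{exrigid}, $g$ agrees with $f$ outside the orderings of $X$. As $g$ commutes with $S_3$, it is determined by $g(U)$.

Let $S$ be the subalgebra of $\langle A,g\rangle$ generated by $X$. It is invariant under $S_3$ and meets $N$. If it contains some $c_l$, then it contains the $a$'s by R1. If it contains the $a$'s, then it contains the $b$'s by R3. If it contains the $b$'s, then it contains $c_1$ by R5. Thus $S$ contains the $a$'s, the $b$'s and $c_1$. Now R6 and R7 yield $c_2,c_3,\dots$ in turn, so $S=A$.

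Every element of $N$ is therefore the value at $U$ of a ternary function in $[g]$, and this function is not a projection. Hence evaluation at $U$ is a bijection from the majority functions of $[f]$ onto $N$, and all these functions belong to $[g]$.
\end{proof}

Together with Section 3, this proves Theorem \ref{main}(a).

\subsection*{4.2}

Minimal clones on finite sets with $1$, $2$ and $4$ nontrivial binary functions can be found in \cite{LP}. The idempotent linear functions over $\Z_p$ form a well-known minimal clone, whose nontrivial binary members are $\lambda x+(1-\lambda)y$ with $\lambda\neq0,1$. For $p=5,7$ this gives the numbers $3$ and $5$.

For the remaining numbers let $2\leq r\leq\aleph_0$. We take the elements $u_i,a_i,b_i,c_l$ with the same ranks as before, but now $i=1,2$. Let $N$ be the set of elements other than $u_1,u_2$. We define a commutative idempotent multiplication by
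\begin{gather*}
u_1u_2=c_1,\qquad a_1a_2=c_2,\qquad b_1b_2=c_1,\\
u_ic_l=a_ic_l=a_i\quad(l\neq2),\qquad u_ic_2=b_ic_2=b_i,\\
c_1c_l=c_{l+1}\quad(l\text{ even},\ l<r),\qquad b_ic_l=c_{l+1}\quad(l\text{ odd},\ 3\leq l<r).
\end{gather*}
Every other product of distinct elements is the factor of higher rank. Products of distinct elements lie in $N$. Exchanging the two $u$'s, the two $a$'s and the two $b$'s is an automorphism.

\begin{theorem}\label{exbin}
The multiplication generates a minimal clone with exactly $r+4$ nontrivial binary functions.
\end{theorem}

\begin{proof}
If $\{v,w\}\neq\{u_1,u_2\}$, then $v(vw)=w(vw)=vw$. This is clear when $vw\in\{v,w\}$. In the other cases it follows from the second displayed line and from the products
\begin{gather*}
a_ic_2=c_2,\qquad b_ic_1=c_1,\qquad u_ia_i=a_i,\qquad u_ib_i=b_i,\qquad c_lc_{l+1}=c_{l+1}\quad(l\geq2),\\
c_1c_{l+1}=c_{l+1}\quad(l\text{ even}),\qquad b_ic_{l+1}=c_{l+1}\quad(l\text{ odd},\ l\geq3),
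\end{gather*}
all of which are given by rank. Thus $\{v,w,vw\}$ is a semilattice.

Let $g$ be given by a binary term in which both variables occur. Then $g(v,w)=vw$ for all the above pairs, and $g(u_1,u_2)\in N$. In particular $g$ is nontrivial, and in view of the automorphism it is determined by $g(u_1,u_2)$.

The set generated by $u_1,u_2$ under $g$ is invariant under the automorphism and meets $N$. From any $c_l$ with $l\neq2$ we obtain the $a$'s, from the $a$'s we obtain $c_2$, from $c_2$ the $b$'s, and from the $b$'s we obtain $c_1$. The last line of the definition then gives $c_3,c_4,\dots$ in turn. So the generated set contains $N$. As in Theorem \ref{exmaj}, there are $|N|=r+4$ nontrivial binary functions, and all of them belong to $[g]$.

Finally, a term for a nontrivial function of any arity involves at least two variables. Identifying all but one of these, we get a function $g$ as above. Hence the clone is minimal.
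\end{proof}

This proves Theorem \ref{main}(b).

\subsection*{4.3}

Fix $k\geq3$, and let $f$ be a $k$-ary semiprojection onto the first variable. Call the leftmost variable of a term in $f$ its \emph{head}. When the variables take fewer than $k$ values, the term returns the value of its head. So the minimal functions of a minimal clone $[f]$ are $k$-ary semiprojections, each with a well-defined head. Permuting variables shows that all $k$ heads occur equally often, which proves the necessity in Theorem \ref{main}(c).

It remains to construct, for $1\leq s\leq\aleph_0$, a minimal clone having exactly $s$ minimal functions with head $x_1$. The elements will be pairs consisting of a \emph{colour} from $\{1,\dots,k\}$ and a \emph{label}. The function $f$ will return its first argument, possibly with a new label, and all permutations of the colours will be automorphisms.

For $s=1,2$ take the labels from $\Z_p$, where $p=s+1$. Let $f$ add $1$ to the label if the colours of its arguments are distinct, and $0$ otherwise. A term adds to the label of its head an amount which depends only on which variables have equal colours. For a nontrivial term function this amount is nonzero under some colouring, and such a colouring uses all $k$ colours. Identifying the variables of equal colour, we get, up to the order of variables, the function $f_c$ which adds some $c\neq0$ where $f$ adds $1$. The functions $f_1,\dots,f_{p-1}$ generate each other by iteration in the first variable, so $[f]$ is as required.

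Now let $N=\Z_s$ if $3\leq s<\aleph_0$, and $N=\Z$ if $s=\aleph_0$. We order $\Z_s$ as $0<1<\dots<s-1$. For a finite multiset $S$ over $N$ we define $\varphi(S)\in N$ as follows:
\begin{itemize}
\item $\varphi(\emptyset)=0$;
\item $\varphi(S)=v+1$ if $S$ consists of one copy of $v$ and $j\geq0$ copies of $v+1$;
\item $\varphi(S)=v-2$ if $N=\Z$ and $S$ consists of two copies of $v$ and $j\geq0$ copies of $v-2$;
\item $\varphi(S)=\min S$ in all other cases.
\end{itemize}
The rules are unambiguous because $s\geq3$. They have the property that
\begin{equation}\label{fill}
\text{adding copies of $\varphi(S)$ to a nonempty $S$ does not change the value of $\varphi$.}
\end{equation}
This is evident for the second and third rules. Suppose that $S$ falls under the last rule, and that $S'$ arises by adding at least one copy of $\min S$. If $S'$ falls under the second rule, then the repeated element $\min S$ must be $v+1$. If it falls under the third rule, then $j\geq1$, since $S$ is not a singleton, and so $\min S=v-2$. In all cases $\varphi(S')=\min S$.

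Take the labels from $N\cup\{*\}$. Let $f$ return its first argument unchanged, unless the colours of the arguments are distinct and the first label is $*$. In that case $f$ replaces this label by $\varphi(S)$, where $S$ is the multiset of those labels of the arguments which lie in $N$. Clearly $f$ is a semiprojection.

\begin{theorem}\label{exsemi}
The clone $[f]$ is minimal and contains exactly $s$ minimal functions with head $x_1$.
\end{theorem}

\begin{proof}
The value of a term has the colour of its head. Call a term $f(t_1,\dots,t_k)$ \emph{proper} if the $t_i$ have distinct heads; if it is not proper, it defines the same function as $t_1$. So every nontrivial function in $[f]$ is given by a proper term. By identifying and renaming variables, it generates a function $g$ given by a proper term in $x_1,\dots,x_k$ with head $x_1$. At
\[
U=((1,*),\dots,(k,*))
\]
such a $g$ returns an element with label in $N$, so $g$ is nontrivial.

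On tuples with a repeated colour, both $g$ and $f$ return the first argument. Consider a tuple $(w_1,\dots,w_k)$ with distinct colours whose multiset $S$ of labels from $N$ is nonempty. Let $w_i'$ be $w_i$ with the label $*$, if present, replaced by $\varphi(S)$. By \eqref{fill} and induction, a term with head $x_i$ takes the value $w_i$ or $w_i'$, and it takes the value $w_i'$ if it is proper. So $g$ agrees with $f$ on this tuple too. The remaining tuples are the orderings of $U$, hence $g$ is determined by $g(U)$.

The set generated by the entries of $U$ under $g$ is invariant under permutations of the colours, and some label $v\in N$ occurs in it. We have
\[
g((1,*),(2,v),(3,*),\dots,(k,*))=(1,v+1),
\]
and for $N=\Z$ also
\[
g((1,*),(2,v),(3,v),(4,*),\dots,(k,*))=(1,v-2).
\]
Thus every label occurs in this set. Consequently each $(1,v)$ with $v\in N$ is the value at $U$ of a nontrivial $k$-ary function in $[g]$ with head $x_1$. So $[f]$ has exactly $|N|=s$ such functions, and all of them, including $f$, belong to $[g]$.
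\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
In 4.1, the value of $f$ on a set of three $c$'s may be any of its elements; the proofs remain the same. For $r=\aleph_0$ this gives $2^{\aleph_0}$ functions. In all the resulting algebras each element is expressed from $u_1,u_2,u_3$ by the same term, and evaluation at $U$ is injective on the ternary functions. Hence different choices satisfy different three-variable identities. Since a minimal clone has only countably many generators, there are $2^{\aleph_0}$ pairwise nonisomorphic minimal clones with infinitely many majority functions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} K. A. Baker and A. F. Pixley, \emph{Polynomial interpolation and the Chinese remainder theorem for algebraic systems}, Math. Z. \textbf{143} (1975), 165--174.

\bibitem{BW} M. Behrisch and T. Waldhauser, \emph{Minimal clones with many majority operations}, arXiv:1102.2333.

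\bibitem{B} Z. Brady, \emph{Examples, counterexamples, and structure in bounded width algebras}, arXiv:1909.05901.

\bibitem{Cs1} B. Cs\'ak\'any, \emph{All minimal clones on the three-element set}, Acta Cybernet. \textbf{6} (1983), 227--238.

\bibitem{Cs2} B. Cs\'ak\'any, \emph{On conservative minimal operations}, Lectures in Universal Algebra (Szeged, 1983), Colloq. Math. Soc. J\'anos Bolyai \textbf{43}, North-Holland, 1986, 49--60.

\bibitem{GP} M. Goldstern and M. Pinsker, \emph{A survey of clones on infinite sets}, Algebra Universalis \textbf{59} (2008), 365--403; arXiv:math/0701030.

\bibitem{LP} L. L\'evai and P. P. P\'alfy, \emph{On binary minimal clones}, Acta Cybernet. \textbf{12} (1996), 279--294.

\bibitem{R} I. G. Rosenberg, \emph{Minimal clones I: the five types}, Lectures in Universal Algebra (Szeged, 1983), Colloq. Math. Soc. J\'anos Bolyai \textbf{43}, North-Holland, 1986, 405--427.

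\bibitem{Sz} \'A. Szendrei, \emph{Ivo G. Rosenberg's work on maximal clones and minimal clones}, arXiv:2406.15184.

\bibitem{W1} T. Waldhauser, \emph{Minimal clones generated by majority operations}, Algebra Universalis \textbf{44} (2000), 15--26; arXiv:1102.1567.

\bibitem{W2} T. Waldhauser, \emph{Minimal clones with few majority operations}, Acta Sci. Math. (Szeged) \textbf{73} (2007), 471--486; arXiv:1102.2128.

\end{thebibliography}

\end{document}
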